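# A Decision Procedure for Probabilistic Network Programs with Histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** ProbNetKAT is a language for randomized packet forwarding whose programs denote Markov kernels on sets of packet histories. Equivalence is known to be decidable for programs that do not record histories. For programs that do, Smolka et al. identified probabilistic multitape automata as an obstacle and left their equivalence problem open.

We show that this problem is decidable. We also show that ProbNetKAT equivalence is decidable whenever one of the two programs delivers a bounded number of histories, and that boundedness is itself decidable. There is no syntactic restriction on loops, multicast or logging. The proof reads a program as a linear map that is sampled once and shared by all packets, and solves the resulting linear problem in a skew field.

## 1 Introduction

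Randomness is part of the everyday operation of a network: switches balance load by choosing routes at random, and links fail unpredictably. ProbNetKAT [4,12] was designed to model this behavior. It adds probabilistic choice to NetKAT [1], a language in which verification questions are phrased as equations between programs and answered by a decision procedure.

Finding such a procedure for the probabilistic language has been a recurring goal [7,13,14]. The difficulty comes from the primitive $\mathsf{dup}$, which logs the current packet in its history. Histories let a specification speak about routes, but they also make the state space infinite. Two kinds of techniques are available, one based on finite Markov chains and one based on linear algebra.

### Markov Chains for History-Free Programs

Smolka et al. [13,14] showed that a program without $\mathsf{dup}$ is described by a computable finite stochastic matrix, which makes equivalence decidable. As far as we know, this is the strongest published positive result for ProbNetKAT.

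They also showed that $\mathsf{dup}$ can simulate *probabilistic multitape automata* ([13, §7], [14, Appendix C]). These are finite Markov chains that run forever and write on several tapes at unrelated speeds. They left the equivalence problem for these automata open, and offered it as evidence that histories may be intractable.

### Linear Algebra for Multitape Automata

Harju and Karhumäki [6] used skew fields to decide whether two multitape automata give the same multiplicity to every tuple of finite words. This suggests giving each packet its own tape.

Unfortunately, a network program outputs a *set*. Packets with the same history merge, so $(u,u,v)$ and $(u,v,v)$ are the same outcome, and the probability of one can be traded for that of the other. The merges cannot be detected in advance. If two tapes receive the images of a random word under two morphisms, asking whether they can agree is Post's correspondence problem.

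### Our Work: Sampling Once, Copying Afterwards

We borrow the $\mathsf{sample}$ construct from the two-level calculus of Azevedo de Amorim [2]. There, a lax monoidal functor turns Markov kernels into linear operators, and linearity counts samples rather than uses: a value is drawn once and may then be copied freely.

In these terms, a ProbNetKAT program is a single sample of a matrix of languages, which is then applied to every packet. As in that calculus, the maps that copy and swap samples become linear operators, and they account for all the ways in which different tuples represent the same set. Our main technical result is that these operators can be analyzed in a skew field without ever locating the merges.

Our contributions are:

- We show that, once infinite languages are identified with one another, every program is a terminating finite-state sampler. Hence it is decidable whether a program delivers a bounded number of histories. (§4)
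- We decide whether two weighted multitape automata agree when their tuples are read as sets. Hence **equivalence is decidable whenever one of the two programs is bounded**. (§5)
- We answer the question of Smolka et al.: **equivalence of probabilistic multitape automata is decidable**. This part is a short reduction to the problem solved in [6]. (§6)

We do not give a procedure for arbitrary pairs of unbounded programs, and we prove no complexity bounds.

## 2 Mathematical Preliminaries

We take for granted basic automata theory and modules over noncommutative rings. Throughout, $\Gamma$ is a finite alphabet and $\varepsilon$ is the empty word.

### Kernels as Linear Operators

A Markov kernel acts linearly on finite signed measures by integration. Together with product measures, this makes a lax monoidal functor [2]. For probability measures $\nu_i$ and a measurable function $F$, we write

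$$\mathsf{sample}\ \nu_1,\nu_2,\dots\ \mathsf{as}\ x_1,x_2,\dots\ \mathsf{in}\ F(x_1,x_2,\dots)$$

for the image of the product measure under $F$. Each $x_i$ is drawn once, however often it occurs.

On countable sets the operator induced by $F$ is $(F_*f)(y)=\sum_{F(x)=y}f(x)$. When $F$ has finite fibers, this formula makes sense for every $\mathbb Q$-valued function $f$.

### Automata and Transducers

**Definition 1.** A *$k$-tape automaton* is a finite automaton whose transitions carry a positive rational weight and a label in $(\Gamma^*)^k$. Its *series* sends $t\in(\Gamma^*)^k$ to the total weight of the accepting paths with label $t$. Along a path, weights are multiplied and labels are concatenated.

A *transducer* is a finite automaton whose transitions read one letter and write a word. It is *$k$-valued* if every input has at most $k$ outputs. It is *unambiguous* if every input has at most one accepting path.

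**Theorem 1 ([5,17,18], see also [11]).** *It is decidable whether a transducer is $k$-valued for a given $k$, and whether it is $k$-valued for some $k$. From a $k$-valued transducer one can compute $k$ unambiguous transducers whose union defines the same relation.*

### Ordered Groups and Skew Fields

Let $P$ be the group of maps $\xi\mapsto\lambda\xi+\mu$ under composition, where $\lambda,\mu\in\mathbb Q$ and $\lambda>0$. Write $e(g)$ for the constant term $\mu$ of $g$. Order $P$ lexicographically by $(\lambda,\mu)$, and order $P^k$ lexicographically. These orders are invariant under multiplication on both sides.

Identify $\Gamma$ with $\{1,\dots,b-1\}$ and send the letter $d$ to $\xi\mapsto b\xi+d$. A word $d_1\cdots d_n$ then has $\lambda=b^n$ and $\mu=\sum_i d_ib^{i-1}$. So $\Gamma^*$ embeds in $P$, and $e$ is injective on $\Gamma^*$. Moreover, $(\Gamma^*)^k$ is a well-ordered subset of $P^k$ whose least element is the identity.

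For a group $H$, let $\mathrm{Fun}(H)$ be the space of all functions $H\to\mathbb Q$. It is a left module over the group ring $\mathbb Q[H]$, with $(g\cdot f)(g')=f(g^{-1}g')$. We identify $\mathbb Q[H]$ with the finitely supported functions, and we extend functions on a subgroup by zero.

Every subgroup of $P^k$ is ordered and solvable, so the following classical results apply.

**Theorem 2 ([9], [16], [8, §10]).** *Let $H$ be a subgroup of $P^k$.*

1. *The functions with well-ordered support form a skew field $\mathbb Q((H))$ under convolution.*
2. *$\mathbb Q[H]$ is an Ore domain. It therefore has a skew field of fractions $K(H)\subseteq\mathbb Q((H))$, whose elements have the form $\varphi^{-1}\psi$.*
3. *The functor $K(H)\otimes_{\mathbb Q[H]}-$ is exact. An element $x$ of a module has $1\otimes x=0$ exactly when $\varphi\cdot x=0$ for some $\varphi\neq0$.*

We write $K_k$ for $K(P^k)$. Its operations and its equality are computable, because the common multiples needed to compute with fractions exist and can be found by search.

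**Definition 2.** For $f\in\mathrm{Fun}(P^k)$, let $[f]=1\otimes f$ be its class in $K_k\otimes_{\mathbb Q[P^k]}\mathrm{Fun}(P^k)$. This space contains $K_k=K_k\otimes\mathbb Q[P^k]$. We call $f$ *rational* if $[f]\in K_k$, and *torsion* if $[f]=0$.

Concretely, $f$ is rational when $\varphi\cdot f=\psi$ for some $\varphi,\psi\in\mathbb Q[P^k]$ with $\varphi\ne0$, and then $[f]=\varphi^{-1}\psi$. Every element of $K_k$, seen as a function, is its own class. Since $\mathbb Q((P^k))$ has no zero divisors, a torsion function with well-ordered support is zero.

**Lemma 1.** *If the series $D$ of a $k$-tape automaton takes only finite values, then these values are computable rationals, $D\in K_k$, and a fraction for $D$ can be computed.*

**Lemma 2.** *Let $V(t)=\prod_{i<j}(e(t_i)-e(t_j))$. If $h\in\mathrm{Fun}(P^k)$ is torsion, then so is the pointwise product $Vh$.*

Both lemmas are proved in Appendix A.

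## 3 Syntax

A *packet* assigns values from finite ranges to finitely many fields. From now until §6, $\Gamma$ is the set of packets. A *history* is a nonempty word $u\pi$, where $\pi$ is the current packet and $u$ is the log, oldest entry first. Programs are given by

$$p,q\ ::=\ \tau\ \mid\ \mathsf f\leftarrow n\ \mid\ \mathsf{dup}\ \mid\ p\mathbin{\&}q\ \mid\ p\,;q\ \mid\ p\oplus_r q\ \mid\ p^*$$

where $\tau$ is a Boolean combination of tests $\mathsf f=n$ and $r\in[0,1]$ is rational.

A program maps a set $a$ of histories to a distribution $[\![p]\!](a)$ on sets of histories [4].

- The test $\tau$ keeps the histories whose current packet satisfies it. The assignment $\mathsf f\leftarrow n$ updates the current packets, and $\mathsf{dup}$ replaces each $u\pi$ by $u\pi\pi$.
- The program $p\mathbin{\&}q$ runs $p$ and $q$ independently on $a$ and takes the union. The program $p\,;q$ is composition of kernels.
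- Choice is given by $[\![p\oplus_rq]\!](a)=r[\![p]\!](a)+(1-r)[\![q]\!](a)$.
- $[\![p^*]\!](a)$ is the law of $\bigcup_n a_n$, where $a_0=a$ and $a_{n+1}$ is drawn from $[\![p]\!](a_n)$. This agrees with the least fixed point semantics [12].

We write $p\equiv q$ when $[\![p]\!]=[\![q]\!]$.

**Definition 3.** A program is *bounded* if there is a $k$ such that, on every input consisting of one history, it almost surely outputs at most $k$ histories.

*Example 1.* Every program without $\mathsf{dup}$ is bounded, with $k=|\Gamma|$.

*Example 2.* Conditionals and loops are defined by $(\tau;p)\mathbin{\&}(\neg\tau;q)$ and $(\tau;p)^*;\neg\tau$. A *guarded* program uses $\&$ and star only in these two forms. Guarded programs are bounded with $k=1$, even when they use $\mathsf{dup}$. They can describe random routes of unbounded length.

*Example 3.* If $p$ is bounded, then so is $p\mathbin{\&}p\mathbin{\&}p$. It sends three copies of a packet along independently chosen routes, and copies that end with the same history merge.

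Boundedness constrains only the output. The number of packets in flight may be unbounded or infinite.

## 4 Sampling Semantics

### 4.1 Programs as Random Matrices

Consider $\Gamma\times\Gamma$ matrices whose entries are subsets of $\Gamma^*$, with union as sum and concatenation as product. We give them the $\sigma$-algebra generated by the events $v\in x_{\pi\pi'}$. A matrix acts on sets of histories by

$$a\cdot x=\{uv\pi' : u\pi\in a,\ v\in x_{\pi\pi'}\}.$$

Each atomic program acts as a fixed matrix, whose entries are empty except for the following ones:

- a test has $\{\varepsilon\}$ at $(\pi,\pi)$ when $\pi$ satisfies it;
- an assignment has $\{\varepsilon\}$ at $(\pi,\pi[\mathsf f:=n])$;
- $\mathsf{dup}$ has $\{\pi\}$ at $(\pi,\pi)$.

For atomic $p$, let $\langle p\rangle$ be the Dirac measure at this matrix. For compound programs, put

$$
\begin{aligned}
\langle p\mathbin{\&}q\rangle&=\mathsf{sample}\ \langle p\rangle,\langle q\rangle\ \mathsf{as}\ x,y\ \mathsf{in}\ x\cup y\\
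\langle p\,;q\rangle&=\mathsf{sample}\ \langle p\rangle,\langle q\rangle\ \mathsf{as}\ x,y\ \mathsf{in}\ xy\\
\langle p\oplus_r q\rangle&=r\langle p\rangle+(1-r)\langle q\rangle\\
\langle p^*\rangle&=\mathsf{sample}\ \langle p\rangle,\langle p\rangle,\dots\ \mathsf{as}\ x_1,x_2,\dots\ \mathsf{in}\ I\cup x_1\cup x_1x_2\cup\cdots
\end{aligned}
$$

These operations are measurable, since membership of a word in the result is a countable union of finite intersections of generating events. Finally, let $\hat x=\{\pi v\pi' : v\in x_{\pi\pi'}\}$.

**Lemma 3.** *We have $[\![p]\!](a)=\mathsf{sample}\ \langle p\rangle\ \mathsf{as}\ x\ \mathsf{in}\ a\cdot x$. Consequently, $p\equiv q$ exactly when $\hat x$ has the same law under $\langle p\rangle$ and $\langle q\rangle$. Also, $p$ is bounded exactly when $|\hat x|$ is almost surely at most some constant.*

*Proof.* The equation is proved by induction on $p$. The action preserves unions and satisfies $a\cdot(xy)=(a\cdot x)\cdot y$, which gives the cases of $\&$ and sequencing. Choice is immediate. For star, the sets $a\cdot x_1\cdots x_n$ form a Markov chain with kernel $[\![p]\!]$.

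For the consequences, note that $\hat x=\{\pi\pi:\pi\in\Gamma\}\cdot x$, and that $v\in x_{\pi\pi'}$ if and only if $\pi v\pi'\in\hat x$. So $[\![p]\!]$, $\langle p\rangle$ and the law of $\hat x$ determine one another. The outputs on $\{u\pi\}$ are in bijection with the words of $\hat x$ that start with $\pi$. ∎

### 4.2 Finite-State Samplers

A star draws infinitely many samples. We now show that finitely many suffice, provided that we do not distinguish between infinite languages.

Write $L\sim L'$ if the two languages are equal or both infinite, and extend $\sim$ entrywise to matrices. This relation is compatible with concatenation and with countable unions. It has countably many classes, all measurable.

**Definition 4.** A *sampler* is a finite directed multigraph with a source and a distinct sink, such that:

- the sink has no outgoing edges and is reachable from every node;
- every other node has a probability distribution, with positive rational weights, on its outgoing edges;
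- each node $s$ has a finite index set $J_s$, equal to $\Gamma$ at the source and the sink;
- each edge $s\to s'$ carries a $J_s\times J_{s'}$ matrix of regular languages.

A *run* $\rho$ is a path from the source to the sink. Its *value* $x(\rho)$ is the product of the matrices along it.

The random walk from the source almost surely produces a run, and every run has positive probability.

Fix a sampler, and let $X=\bigcup_\rho x(\rho)$. By Kleene's theorem, $X$ and $X^*$ are computable matrices of regular languages. For a finite sequence $z=\rho_1\cdots\rho_m$ of runs, define

$$\Pi(z)=x(\rho_1)\cdots x(\rho_m),\qquad A(z)=\bigcup_{n\le m}\Pi(\rho_1\cdots\rho_n),\qquad U(z)=A(z)\cup\Pi(z)X^*.$$

We define $A$ on infinite sequences in the same way. Then $A(zz')=A(z)\cup\Pi(z)A(z')$ and $U(z)=\bigcup_{z'}A(zz')$. Thus $A(z)$ is what a loop has produced so far, and $U(z)$ is everything that it might produce.

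**Lemma 4.** *One can compute a nonempty sequence $z$ of runs such that, for an infinite sequence $\omega$ of independent runs, $A(z\omega)\sim U(z)$ almost surely.*

*Proof.* Let $N(z)$ be the set of positions at which $U(z)$ is infinite. Call $z$ *saturated* if

1. $N(zz')=N(z)$ for every finite $z'$, and
2. $A(z)$ and $U(z)$ agree outside $N(z)$.

*Existence.* Extending $z$ can only shrink $U(z)$. Choose a nonempty $z_0$ with $N(z_0)$ minimal, so that all its extensions satisfy (1). Among these extensions, choose $z$ to maximize the total number of words in the entries of $A(z)$ outside $N(z_0)$. This number is bounded, since those entries of $U(z_0)$ are finite. No extension of $z$ adds a word to these entries, which gives (2).

*Computability.* Condition (2) compares regular languages. For (1), classify a language as empty, finite and nonempty, or infinite. The type of a union or concatenation is determined by the types of its arguments. A search in a finite graph therefore computes all the types of the matrices $x(\rho)$. A second search computes all the types of the pairs $(\Pi(zz'),A(zz'))$, and these determine $N(zz')$. So saturation is decidable, and a saturated $z$ can be found by enumeration.

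*Correctness.* We have $A(z)\subseteq A(z\omega)\subseteq U(z)$, which settles the positions outside $N(z)$. Fix $(i,j)\in N(z)$ and a length $\ell$. For each index $s$ with $X^*_{sj}\neq\emptyset$, fix a sequence $\zeta_s$ such that $\Pi(\zeta_s)_{sj}$ is nonempty. If $X^*_{sj}$ is infinite, choose $\zeta_s$ so that this entry contains a word of length at least $\ell$.

Let $y$ extend $z$, and suppose that $A(y)_{ij}$ has no word of length at least $\ell$. By (1), $U(y)_{ij}$ is infinite, so $\Pi(y)_{is}X^*_{sj}$ is infinite for some $s$. Both factors are nonempty and one is infinite. In either case, $\Pi(y\zeta_s)_{ij}$ contains a word of length at least $\ell$.

There are finitely many $\zeta_s$. Hence, whatever the past, such a word appears within a fixed number of further runs with probability at least some fixed $\eta>0$. So it appears almost surely. As $\ell$ was arbitrary, $A(z\omega)_{ij}$ is almost surely infinite. ∎

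**Theorem 3.** *From a program $p$ one can compute a sampler whose value has law $\langle p\rangle$ up to $\sim$.*

*Proof.* We use induction on $p$. Since $\sim$ is compatible with the operations in §4.1, we may replace the samples of subprograms by the values of their samplers.

An atomic program is a single edge. Sequencing glues two samplers together. Choice adds a new source with edges carrying $I$, omitting any edge of probability zero. For $\&$, we run the two samplers in turn on separate blocks of indices, using

$$x\cup y=\begin{pmatrix}I&I\end{pmatrix}\begin{pmatrix}x&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\0&y\end{pmatrix}\begin{pmatrix}I\\I\end{pmatrix}.$$

For star, let $z$ be given by Lemma 4 for the sampler of the body, and let $m$ be its length. Cut an infinite sequence of independent runs into blocks of length $m$. Almost surely some block equals $z$. Write the sequence as $yz\omega$, using the first such block. The tail $\omega$ is again a sequence of independent runs, so almost surely

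$$A(yz\omega)=A(y)\cup\Pi(y)A(z\omega)\ \sim\ A(y)\cup\Pi(y)U(z)=A(yz)\cup\Pi(yz)X^*.$$

A sampler computes the right-hand side as follows. It maintains the block row $(\Pi\ \ A)$, starting from $(I\ \ I)$. It repeatedly runs the body on the first block and then applies $\left(\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\right)$. Its finite control counts runs modulo $m$ and records whether the current block has followed $z$ so far. After a block equal to $z$, it moves to the sink with the matrix $\left(\begin{smallmatrix}X^*\\I\end{smallmatrix}\right)$. ∎

### 4.3 From Bounded Programs to Tuples

For $f\in\mathrm{Fun}(P^k)$, let $\bar f$ be its image under the map that sends a tuple to its set of entries:

$$\bar f(S)=\sum_{\{t_1,\dots,t_k\}=S}f(t).$$

The sum is finite. Series of automata are regarded as functions on $P^k$ supported in $(\Gamma^*)^k$.

**Theorem 4.** *It is decidable whether a program $p$ is bounded. If it is, then for every sufficiently large $k$, with a computable threshold, one can compute a $k$-tape automaton whose series $D_p$ is a probability distribution and for which $\bar D_p$ is the law of $\hat x\cup\{\varepsilon\}$ under $\langle p\rangle$.*

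*Proof.* Take the sampler of Theorem 3. Add a first edge carrying the row $(\{\pi\})_\pi$ and a last edge carrying the column $(\{\pi'\})_{\pi'}$. A run that had value $x$ now has value $\hat x$. A finite language is alone in its $\sim$-class, and every run has positive probability. So $p$ is bounded exactly when these values have bounded size, and in that case they have the same law as $\hat x$ under $\langle p\rangle$.

Form an automaton whose states are the pairs $(s,i)$ with $i\in J_s$. For each edge $s\to s'$ and each word $v$ in entry $(i,i')$ of its matrix, add a transition $(s,i)\to(s',i')$ that reads the edge and writes $v$. The unique states over the new source and sink are initial and final, respectively. The outputs on a run are then exactly its value.

Delete the states that lie on no accepting path. If an infinite entry still connects two states, then some run has an infinite value and $p$ is unbounded. Otherwise we have a finite transducer, and Theorem 1 decides boundedness.

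Suppose that $p$ is bounded. Theorem 1 gives unambiguous transducers $T_1,\dots,T_n$ whose union is this transducer. Make each one total by letting it output $\varepsilon$ outside its domain. Domains are regular, so this can be done unambiguously. For any $k>n$, add transducers $T_{n+1},\dots,T_k$ that always output $\varepsilon$.

Now take the product of the sampler's graph with $T_1,\dots,T_k$. Weight each transition by the probability of its edge, and label it by the tuple of words written. Each run corresponds to exactly one accepting path. The entries of that path's label form the value of the run together with $\varepsilon$. ∎

Since $\varepsilon\notin\hat x$, no information is lost. For bounded programs and a common $k$, Lemma 3 gives

$$p\equiv q\iff \bar D_p=\bar D_q.\tag{1}$$

## 5 Deciding Equality of Sets

### 5.1 Copying and Swapping

A surjection $\alpha:\{1,\dots,k\}\to\{1,\dots,j\}$ defines an injective homomorphism $P^j\to P^k$ by $t\mapsto(t_{\alpha(1)},\dots,t_{\alpha(k)})$. These are the maps built from copying and swapping. Each one induces a linear operator $\alpha_*:\mathrm{Fun}(P^j)\to\mathrm{Fun}(P^k)$ and a computable embedding $\alpha_*:K_j\to K_k$. We have

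$$\overline{\alpha_*f}=\bar f,\qquad\text{and}\qquad[\alpha_*f]=\alpha_*[f]\ \text{ for rational } f.$$

Let $\mathrm{Sym}$ be the average of the operators $\sigma_*$ over all permutations $\sigma$. If $t$ has $k$ distinct entries, then

$$\bar f(\{t_1,\dots,t_k\})=k!\,(\mathrm{Sym}\,f)(t).\tag{2}$$

For $k\ge2$, let $\Delta_1,\dots,\Delta_n$ be the *diagonals* of $P^k$, that is, the subgroups defined by one equation $t_i=t_j$. Fix copy maps $c_1,\dots,c_n:P^{k-1}\to P^k$ of the above form with these images.

By (2), if $\bar f$ vanishes on sets of size $k$, then $\mathrm{Sym}\,f$ is supported on the diagonals. We would like to split it into one piece per diagonal and continue with $k-1$ tapes. Restriction does not preserve rationality: the diagonal of $1/(1-x-y)$ is $(1-4xy)^{-1/2}$. We will show that the pieces can be corrected on the intersections of the diagonals so that they become rational.

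### 5.2 Decomposing Along Diagonals

Fix $k\geq 2$, and let $G=P^k$, $R=\mathbb Q[G]$ and $K=K_k$. Let $\mathcal L$ be the finite family consisting of $G$, all intersections of diagonals, and the trivial subgroup. For $H\in\mathcal L$, put

$$W(H)=K(H)\otimes_{\mathbb Q[H]}\mathrm{Fun}(H),\qquad W=W(G).$$

**Lemma 5.** *Each $W(H)$ embeds in $W$, and each of its elements is the class of a function on $H$. There is a $K$-basis $B=\bigsqcup_{H\in\mathcal L}B_H$ of $W$, with $B_{\{1\}}=\{1\}$, such that each $W(H)$ is the $K(H)$-span of the sets $B_{H'}$ with $H'\subseteq H$.*

*Proof.* The space $\mathrm{Fun}(H)$ is the dual of $\mathbb Q[H]$. On it, multiplication by $\varphi=\sum\varphi_g g\neq0$ is the transpose of multiplication by $\sum\varphi_g g^{-1}$, which is injective. So multiplication by $\varphi$ is surjective, and every element $\varphi^{-1}\otimes f$ is the class of a function.

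Let $F_H\subseteq\mathrm{Fun}(G)$ consist of the functions supported on finitely many left cosets of $H$. This is the induced module $R\otimes_{\mathbb Q[H]}\mathrm{Fun}(H)$. By exactness,

$$K\otimes_RF_H=K\otimes_{K(H)}W(H)$$

embeds in $W$. We denote its image by $KW(H)$.

A left coset of $H$ meets a left coset of $H'$ in the empty set or in a left coset of $H\cap H'$. Hence $F_H\cap\sum_jF_{H_j}=\sum_jF_{H\cap H_j}$. Exact functors preserve finite sums and intersections of submodules, so

$$KW(H)\cap\sum_jKW(H_j)=\sum_jKW(H\cap H_j).\tag{3}$$

Let $W^-(H)$ be the $K(H)$-span of the spaces $W(H')$ with $H'\in\mathcal L$ and $H'\subsetneq H$. Choose $B_H$ to be a basis of a complement of $W^-(H)$ in $W(H)$. For the trivial subgroup, take the basis $\{1\}$ of $\mathbb Q$. The spanning claim follows by induction on $H$.

Suppose that there is a nontrivial $K$-linear relation among the elements of the sets $B_H$. Let $H$ be maximal among the subgroups that occur in it, and let $w$ be the part of the relation that involves $B_H$. No other subgroup that occurs contains $H$. So (3) shows that $w\in K\otimes_{K(H)}W^-(H)$. But $B_H$ is independent modulo $W^-(H)$, and remains so after extending scalars to $K$. All the coefficients in $w$ therefore vanish, a contradiction. ∎

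Let $\kappa_\beta:W\to K$ be the coordinate at $\beta\in B$. By Lemma 5, $\kappa_\beta$ maps $W(H)$ into $K(H)$. If $\beta\in B_{H'}$ and $H'\not\subseteq H$, it vanishes on $W(H)$. The coordinate $\kappa_1$ is the identity on $K$.

**Lemma 6.** *Let $E$ be any of $\mathrm{Fun}(-)$, $K(-)$ and $W(-)$. Let $H_1,\dots,H_m\in\mathcal L$ and $x_i\in E(H_i)$ satisfy $\sum_ix_i=0$. Then there are $x_{ij}=-x_{ji}\in E(H_i\cap H_j)$ with $x_i=\sum_jx_{ij}$.*

*Proof.* We prove the three cases in order.

*Functions.* At a point $g\in\bigcup_iH_i$, let $i_0$ be the least index with $g\in H_{i_0}$. For $i\ne i_0$, put $x_{ii_0}(g)=x_i(g)=-x_{i_0i}(g)$. Set all other values to zero.

*Skew fields.* Regard $x_i\in K(H_i)\subseteq\mathbb Q((H_i))$ as a function. The first case gives functions $f_{ij}$. Then $x_{ij}=\kappa_1[f_{ij}]$ lies in $K(H_i\cap H_j)$, and $\sum_jx_{ij}=\kappa_1[x_i]=x_i$.

*Classes.* Let $\beta\in B_{H'}$. Apply the second case to the relation $\sum_i\kappa_\beta(x_i)=0$, using only the indices with $H'\subseteq H_i$, since the other terms vanish. This gives coefficients $\gamma^\beta_{ij}\in K(H_i\cap H_j)$. We take them to be zero for the other indices, and for the $\beta$ that occur in no $x_i$. Whenever $\gamma^\beta_{ij}\neq0$ we have $\beta\in W(H_i\cap H_j)$. So $x_{ij}=\sum_\beta\gamma^\beta_{ij}\beta$ is as required. ∎

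**Theorem 5.** *Let $f\in\mathrm{Fun}(P^k)$ be rational and supported on $\Delta_1\cup\dots\cup\Delta_n$. Then $f=\sum_i(c_i)_*f_i$ for some rational $f_i\in\mathrm{Fun}(P^{k-1})$. If $f$ is torsion, the $f_i$ can be chosen torsion.*

*Proof.* Write $f=\sum_ih_i$ with arbitrary $h_i\in\mathrm{Fun}(\Delta_i)$. Put $\gamma_i=\kappa_1[h_i]\in K(\Delta_i)$. Since $f$ is rational, $\sum_i\gamma_i=\kappa_1[f]=[f]$. If $f$ is torsion, put $\gamma_i=0$ instead. In both cases,

$$\sum_i([h_i]-\gamma_i)=0,\qquad [h_i]-\gamma_i\in W(\Delta_i).$$

Lemma 6 gives elements $w_{ij}=-w_{ji}\in W(\Delta_i\cap\Delta_j)$ with $[h_i]-\gamma_i=\sum_jw_{ij}$. By Lemma 5, we can lift them to functions $h_{ij}=-h_{ji}$ on $\Delta_i\cap\Delta_j$.

The functions $h_i-\sum_jh_{ij}$ still sum to $f$. The $i$-th one is supported on $\Delta_i$ and has class $\gamma_i$. Since $W(\Delta_i)$ embeds in $W$, it is rational as a function on $\Delta_i\cong P^{k-1}$, and it is torsion when $\gamma_i=0$. ∎

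**Corollary 1.** *Let $k\ge2$, let $f\in\mathrm{Fun}(P^k)$ be rational, and suppose that $\bar f$ vanishes on sets of size $k$. Then $\mathrm{Sym}\,f=\sum_i(c_i)_*f_i$ with each $f_i$ rational, and $\overline{\sum_if_i}=\bar f$. The same holds with "torsion" in place of "rational".*

*Proof.* By (2), Theorem 5 applies to $\mathrm{Sym}\,f$. Neither $\mathrm{Sym}$ nor $(c_i)_*$ changes $\bar f$. ∎

### 5.3 Finite Certificates

The functions $f_i$ are infinite objects, and their classes forget their torsion parts. The next lemma shows that this loss is harmless.

**Lemma 7.** *Let $h\in\mathrm{Fun}(P^k)$ be torsion. If $\bar h$ vanishes on every set that is not contained in $\Gamma^*$, then $\bar h=0$.*

*Proof.* Otherwise, let $m$ be the largest size of a set on which $\bar h$ is nonzero. Applying Corollary 1 a total of $k-m$ times gives a torsion function $h'$ on $P^m$ with $\overline{h'}=\bar h$. By Lemma 2, the pointwise product $V\,\mathrm{Sym}\,h'$ is torsion.

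This product vanishes on tuples with a repeated entry. On every other tuple $t$, equation (2) shows that it equals $V(t)\,\bar h(\{t_1,\dots,t_m\})/m!$. So it is supported in the well-ordered set $(\Gamma^*)^m$. It is nonzero, because $e$ is injective on $\Gamma^*$. But a torsion function with well-ordered support is zero. ∎

**Definition 5.** An element $\gamma\in K_1$ is *null* if $\gamma=0$. For $k\ge2$, an element $\gamma\in K_k$ is *null* if there are $\gamma_1,\dots,\gamma_n\in K_{k-1}$ such that $\mathrm{Sym}\,\gamma=\sum_i(c_i)_*\gamma_i$ and $\sum_i\gamma_i$ is null.

Nullity is witnessed by finitely many fractions, so it is semidecidable.

**Theorem 6.** *Let $D\in\mathrm{Fun}(P^k)$ be rational and supported in $(\Gamma^*)^k$. Then $\bar D=0$ if and only if $[D]$ is null.*

*Proof.* We first show, by induction on $k$, that every rational $f$ with $\bar f=0$ has a null class. For $k=1$ we have $f=0$. For $k\ge2$, take $\gamma_i=[f_i]$ with the $f_i$ of Corollary 1, and apply the induction hypothesis to $\sum_if_i$.

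For the converse we show, again by induction, that if $[f]$ is null then $\bar f=\bar h$ for some torsion function $h$ on $P^k$. For $k=1$, take $h=f$. For $k\ge2$, let the $\gamma_i$ witness nullity, and choose functions $f_i$ with $[f_i]=\gamma_i$. Then

$$h_1=\mathrm{Sym}\,f-\sum_i(c_i)_*f_i$$

is torsion. By induction, $\overline{\sum_if_i}=\bar h_2$ for a torsion function $h_2$ on $P^{k-1}$. So $h=h_1+(c_1)_*h_2$ is torsion and $\bar h=\bar f$.

For $f=D$, the function $\bar h=\bar D$ vanishes on sets not contained in $\Gamma^*$. Lemma 7 gives $\bar D=0$. ∎

**Theorem 7.** *Given two $k$-tape automata whose series $D$ and $D'$ take finite values, it is decidable whether $\bar D=\bar D'$.*

*Proof.* Compute a fraction for $D-D'$ by Lemma 1. In parallel, search for a witness that it is null and for a finite set $S\subseteq\Gamma^*$ with $\bar D(S)\ne\bar D'(S)$. By Theorem 6, exactly one of the two searches succeeds. ∎

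**Theorem 8.** *Given ProbNetKAT programs $p$ and $q$, it is decidable whether at least one of them is bounded, and in that case whether $p\equiv q$.*

*Proof.* Test both programs with Theorem 4. If exactly one is bounded, they are inequivalent. If both are, apply Theorem 7 to the equivalence (1). ∎

In particular, equivalence is decidable for guarded programs with $\mathsf{dup}$, and for all programs built from them with $\&$, sequencing and choice.

## 6 Beyond Termination

The automata of Smolka et al. need not stop, and they can generate continuous distributions on infinite words. They are therefore not covered by Theorem 8. Their tapes are distinguishable, however, which allows a more direct argument.

**Definition 6 ([13,14]).** A *probabilistic multitape automaton* is a finite Markov chain with rational probabilities and an initial state, whose transitions are labelled by $k$-tuples over $\Gamma\cup\{\varepsilon\}$. An infinite path writes a finite or infinite word on each tape. Two automata are *equivalent* if they induce the same distribution on $k$-tuples of such words.

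Automata with labels on states are a special case, obtained by moving each label to the outgoing transitions.

**Theorem 9.** *Equivalence of probabilistic multitape automata is decidable.*

*Proof.* For $w\in(\Gamma^*)^k$, let $D(w)$ be the probability that each $w_i$ is a prefix of tape $i$. These events, together with the empty event, are closed under intersection and generate the $\sigma$-algebra. So two automata are equivalent exactly when they have the same function $D$.

We construct a $k$-tape automaton with series $D$. Its states are pairs $(s,J)$, where $s$ is a state of the chain and $J\subseteq\{1,\dots,k\}$ is the set of tapes still being observed. The pairs over the initial state are initial, and the pairs with $J=\emptyset$ are final.

Let $s\to s'$ have probability $r>0$ and label $(d_1,\dots,d_k)$. Let $J\neq\emptyset$ and $J'\subseteq J$ be such that $d_i\ne\varepsilon$ for every $i\in J\setminus J'$. We add a transition $(s,J)\to(s',J')$ of weight $r$, which writes $d_i$ on each tape $i\in J$ and nothing on the others.

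An accepting path with label $w$ must start with $J=\{i:w_i\ne\varepsilon\}$. It must remove $i$ from $J$ at the step that writes the last letter of $w_i$. Such paths therefore correspond, preserving weight, to the minimal finite paths of the chain after which every $w_i$ is a prefix of tape $i$. These paths define disjoint events whose probabilities sum to $D(w)$.

By Lemma 1, the functions $D$ of the two automata are computable elements of $K_k$, where equality is decidable. ∎

## 7 Related Work

### Equivalence of Network Programs

Deterministic NetKAT has a decidable equational theory [1], and the matrices of §4.1 are a presentation of its language model. The closest work to ours is that of Smolka et al. [13,14], whose decidability theorem is the special case of Theorem 8 given by Example 1. Their method yields a practical tool, whereas ours only establishes decidability.

Kahn [7] proved that several other problems about ProbNetKAT are undecidable, including emptiness of the intersection of supports and certain comparisons of probabilities. His results use Post's correspondence problem, which is also what prevents us from detecting merges directly.

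Other systems change the semantics. Weighted NetKAT [15] is parametric in a semiring of weights. Ong and Kozen [10] give a decision procedure for a probabilistic Kleene algebra interpreted over multisets. We keep the original distributions over sets, where union is idempotent.

### Multitape Automata and Transducers

The use of ordered groups and skew fields to compare multitape automata is due to Harju and Karhumäki [6], and Worrell [19] gave another proof using matrix algebras. Lemma 1 is a version of their method. We use the standard encoding of words by affine maps because its group ring is an Ore domain, which gives the exactness needed in Lemma 5.

Equivalence of finite-valued transducers was shown decidable by Culik and Karhumäki [3], and we rely on Weber's decomposition of such transducers [18]. That problem compares two sets of outputs for the same input. In ours the input is a hidden sequence of coin flips, so the two programs may produce the same set from unrelated runs. To our knowledge, Theorems 5 to 7, which handle this, are new.

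### Kernels and Linear Operators

The $\mathsf{sample}$ construct and its interpretation by a lax monoidal functor come from Azevedo de Amorim [2], who uses them to combine two styles of probabilistic semantics and does not consider decision problems. Our operators resemble those that this functor assigns to copying and swapping, but act on arbitrary functions and on fractions. Theorem 6 shows that for rational series these operators certify every equality between the induced distributions on sets.

## A Proofs

**Proof of Lemma 1.** Delete the states that lie on no accepting path. Let $v_s$ be the series of the paths from $s$ to a final state. It takes finite values, because $s$ is reachable by a path of positive weight and $D$ takes finite values. The series $D$ is the sum of the $v_s$ over the initial states.

Let $M$ be the matrix over $\mathbb Q[P^k]$ whose entry $(s,s')$ is the weighted sum of the labels of the transitions $s\to s'$. Let $F_s$ be $1$ if $s$ is final and $0$ otherwise. Then

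$$v=F+Mv.$$

Let $M_0$ be the rational matrix of the transitions labelled by the identity. Each entry of $\sum_nM_0^n$, multiplied by the weights of a fixed incoming path and a fixed outgoing path, is at most a value of $D$. So this sum converges, and $I-M_0$ is invertible. The equation then expresses $(I-M_0)v(t)$ in terms of $F$ and the values of $v$ at tuples of smaller total length. By induction, the values of $v$ are computable rationals. They are supported in $(\Gamma^*)^k$, so each $v_s$ lies in $\mathbb Q((P^k))$.

Suppose that $(I-M)y=0$ for a nonzero vector $y$ over $K_k$. Let $g$ be the least element in the supports of its entries. Every label other than the identity is greater than the identity, so the coefficient at $g$ gives $(I-M_0)y(g)=0$. This contradicts the invertibility of $I-M_0$.

Thus $I-M$ is an injective square matrix over the skew field $K_k$, and so it is invertible. The vector $v=(I-M)^{-1}F$ has entries in $K_k$, and Gaussian elimination computes them. ∎

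**Proof of Lemma 2.** Let $R=\mathbb Q[P^k]$, and let $\varphi\cdot h=0$ with $\varphi\neq0$. The value $e(gg')$ is an affine function of $e(g')$. So the left translates of $V$ are polynomials of bounded degree in $e(t_1),\dots,e(t_k)$, and they span a space $E$ of some finite dimension $d$.

Let $P^k$ act diagonally on $R\otimes_{\mathbb Q}E$. The map

$$R\otimes_{\mathbb Q}E\to\mathrm{Fun}(P^k),\qquad\psi\otimes V'\mapsto(\psi\cdot h)\,V'$$

is $R$-linear and vanishes on $R\varphi\otimes E$.

Since $g\otimes V'=g\cdot(1\otimes g^{-1}\cdot V')$, the module $R\otimes E$ is free of rank $d$. Its submodule $R\varphi\otimes E$ is isomorphic to it, through $\psi\otimes V'\mapsto\psi\varphi\otimes V'$. After applying the exact functor $K_k\otimes_R-$, both have dimension $d$, so their quotient becomes zero. Every element of the quotient is therefore annihilated by a nonzero element of $R$. The function $Vh$ is the image of $1\otimes V$, and hence it is torsion. ∎
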